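# Vanishing theta-nulls of rank three characterize Jacobians exactly up to dimension five

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grushevsky and Salvati Manni proved that an indecomposable principally polarized abelian fourfold with a vanishing theta-null whose Hessian has rank at most three is a Jacobian. In higher dimension this was known only up to possible extra irreducible components. We prove the full statement in dimension five. We also show that it fails in every dimension $g\ge6$, even for simple abelian varieties. The companion statement, that rank at most two forces decomposability, likewise holds in dimension five and fails for every $g\ge 6$.

## 1. Introduction

We work over $\mathbb C$, and all loci are regarded as sets. Let $p:\mathbb H_g\to\mathcal A_g$ be the map from Siegel space to the moduli space of principally polarized abelian varieties (ppavs). Write $A_\tau=\mathbb C^g/(\mathbb Z^g+\tau\mathbb Z^g)$. For a characteristic $m=[\varepsilon,\delta]$, with $\varepsilon,\delta\in\mathbb Z^g$, put
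$$\theta[m](\tau,z)=\sum_{n\in\mathbb Z^g+\varepsilon/2}\exp\pi i\big(n^T\tau n+2n^T(z+\delta/2)\big).$$
A *vanishing theta-null* of $A_\tau$ is an even $m$ with $\theta[m](\tau,0)=0$. Its *rank* is the rank of the Hessian of $\theta[m](\tau,z)$ at $z=0$. We use the following loci in $\mathcal A_g$.

- $\theta^r_{\rm null}$ is the locus of ppavs with a vanishing theta-null of rank at most $r$.
- $\mathcal A_g^{\rm dec}$ is the locus of decomposable ppavs.
- $\mathcal J_g$ is the closure of the locus of Jacobians. Its indecomposable members are the Jacobians of smooth curves.
- $\mathcal T_g$ is the closure of the locus of Jacobians of smooth curves with a vanishing theta-null.

Classically, $\mathcal T_g\subset\theta^3_{\rm null}$ and $\mathcal A_g^{\rm dec}\subset\theta^2_{\rm null}$.

### Previous results

Grushevsky and Salvati Manni [GS1] proved H. Farkas's conjecture that $\theta^3_{\rm null}\subset\mathcal J_4$ in dimension four, and deduced that $\theta^2_{\rm null}=\mathcal A_4^{\rm dec}$. Smith and Varley [SV] gave another proof of Farkas's conjecture.

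In dimension five, G. Farkas, Grushevsky, Salvati Manni and Verra [FGSV] described $\theta^4_{\rm null}$. Agostini and Chua [AC] proved that $\mathcal T_5$ is an irreducible component of $\theta^3_{\rm null}$.

The strongest results known to me in arbitrary dimension are those of Grushevsky and Salvati Manni [GS2]. They show that $\mathcal T_g$ is an irreducible component of $\theta^3_{\rm null}$ for all $g\ge3$, and that $\mathcal A_1\times\mathcal A_{g-1}$ is an irreducible component of $\theta^2_{\rm null}$.

For each $g\ge5$, these results leave open whether $\theta^3_{\rm null}$ contains indecomposable non-Jacobians, and whether $\theta^2_{\rm null}$ contains indecomposable ppavs.

### New results

We answer both questions for every $g\ge 5$.

**Theorem A.** *An indecomposable ppav of dimension five with a vanishing theta-null of rank at most three is the Jacobian of a smooth curve. More precisely, in $\mathcal A_5$,*
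$$\theta^3_{\rm null}=\mathcal T_5\cup(\mathcal A_1\times\mathcal A_4),\qquad \theta^2_{\rm null}=\mathcal A_5^{\rm dec}.$$
*In particular, $\theta^3_{\rm null}$ has exactly two irreducible components, both of dimension $11$.*

**Theorem B.** *Let $g\ge6$.*

1. *There is an indecomposable ppav of dimension $g$ with a vanishing theta-null of rank exactly two.*
2. *There is an irreducible subvariety of $\mathcal A_g$ of dimension at least $3g-4$ whose very general member is simple, is not a Jacobian, and has a vanishing theta-null of rank exactly three.*
3. *For $g\ge7$, the locus $\theta^3_{\rm null}\setminus(\mathcal J_g\cup\mathcal A_g^{\rm dec})$ has dimension at least $\binom{g-3}{2}+6$. This exceeds $\dim\mathcal T_g$ for $g\ge10$.*

Together with [GS1], this shows that each of the two criteria is valid if and only if $g\le5$.

The main tool for Theorem A is a rank formula that holds in every dimension. Proposition 3.2 gives its extension to irreducible nodal curves.

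**Theorem C.** *Let $\pi:\tilde C\to C$ be a connected étale double cover of a smooth curve, defined by $\eta\in\operatorname{Pic}(C)[2]$. Let $M$ be a theta characteristic with $h^0(M)=2$ and $h^0(M\otimes\eta)=0$. Then the Hessian of the Prym theta divisor at $\pi^*M$ has rank equal to the degree of the moving part of $|M|$.*

## 2. Preliminaries

We use the following known facts. General references are [ACGH] and [BL].

**(F1)** (Riemann, Kempf.) Let $\kappa$ be a theta characteristic on a smooth curve $X$. The corresponding theta function vanishes to order $h^0(\kappa)$ at $0$. Identify linear forms on $T_0JX$ with $H^0(\omega_X)$. Up to a nonzero scalar, the leading term is:

- the linear form $\rho^2$, if $H^0(\kappa)=\langle\rho\rangle$;
- the rank three form $X_0X_2-X_1^2$, where $(X_0,X_1,X_2)=(s^2,st,t^2)$, if $H^0(\kappa)=\langle s,t\rangle$.

**(F2)** (Teixidor [T].) For $g\ge3$, the locus $\mathcal T_g$ is irreducible of dimension $3g-4$. Its general curve has a theta characteristic with $h^0=2$.

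**(F3)** A hyperelliptic curve of genus $h\ge1$ (we include elliptic curves) has a theta characteristic with $h^0=r$ whenever $0\le 2r\le h+1$. It has at least two if $2r\le h$. The very general hyperelliptic Jacobian is simple (see [Z]). By specialization, for $h\ge3$ the very general member of $\mathcal T_h$ is simple and has a theta characteristic with $h^0=1$.

For even $m$, let $Z_m\subset\mathbb H_g$ be the analytic set on which $m$ is a vanishing theta-null of rank at most three. It descends to a closed algebraic subset of a level cover of $\mathcal A_g$, and $p(Z_m)=\theta^3_{\rm null}$. Symmetric matrices of rank at most three form an irreducible variety of codimension $\binom{g-2}{2}$. Hence every local or global irreducible component $W$ of $Z_m$ satisfies
$$\dim W\ \ge\ \binom{g+1}{2}-1-\binom{g-2}{2}=3g-4.\tag{1}$$

Let $\Gamma\subset\mathbb Z^{2g}$ be a primitive sublattice of rank $2k$, with $0<k<g$. Define
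$$Y_\Gamma=\{\tau\in\mathbb H_g:\ \text{the vectors } a+\tau b,\ (a,b)\in\Gamma,\ \text{span a complex subspace of dimension }k\}.$$
This is the closed analytic set on which $\Gamma$ defines an abelian subvariety. If nonempty, it is an $\operatorname{Sp}(2g,\mathbb Q)$-translate of $\mathbb H_k\times\mathbb H_{g-k}$. It is unchanged when $\Gamma$ is replaced by its symplectic orthogonal. The variety $A_\tau$ is non-simple exactly when $\tau$ lies in one of the countably many $Y_\Gamma$.

We will also use Baire's theorem in this form: an irreducible analytic set covered by countably many closed analytic sets lies in one of them.

## 3. The Hessian of a Prym theta divisor

### 3.1. Setting

A *Beauville cover* is a quotient $\pi:\tilde C\to C=\tilde C/\iota$, where $\tilde C$ is a connected nodal curve and $\iota$ is an involution whose fixed points are exactly the nodes and which preserves both branches at each node. Then $\omega_{\tilde C}=\pi^*\omega_C$. In this section $C$ is irreducible of arithmetic genus $g+1\ge2$, so $\tilde C$ is irreducible too.

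By Mumford [Mu] and Beauville [B1, §3] (see also [CM, §1.1]), the Prym variety is a $g$-dimensional ppav with tangent space $H^1(\mathcal O_{\tilde C})^-$. It can be identified with
$$P=\{L\in\operatorname{Pic}(\tilde C):\ \operatorname{Nm}L=\omega_C,\ h^0(L)\text{ even}\}.$$
The determinantal divisor $\{h^0>0\}$ restricts on $P$ to $2\Xi$, where $\Xi$ is a theta divisor.

The involution $L\mapsto\omega_{\tilde C}\otimes L^{-1}=\iota^*L$ preserves $\Xi$. Since no nonzero translation preserves $\Xi$, this involution corresponds to $-1$ whenever $\Xi$ is identified with a symmetric theta divisor. A vanishing theta-null therefore gives a singular point $L\in\Xi$ with
$$\iota^*L\cong L,\qquad L^2\cong\omega_{\tilde C},\qquad \deg L=2g.\tag{2}$$
Its rank is the rank of the quadratic term $\xi_2$ of a local equation $\xi$ of $\Xi$ at $L$.

Fix $L\in\Xi$ satisfying (2), and lift $\iota$ to an involution of $L$. The isomorphism $L^2\cong\omega_{\tilde C}$ is equivariant up to a sign, and this sign is $+1$. Indeed, if there is a node, then $\iota$ acts trivially on the fibres of both bundles there. If there is none, then $L=\pi^*M$ with $M^2=\operatorname{Nm}L=\omega_C$.

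Put $h^\pm=\dim H^0(L)^\pm$, and choose the lift so that $h^+\ge h^-$.

Call a node *positive* or *negative* according to the action of $\iota$ on the fibre of $L$. On each branch, $\iota$ changes the sign of a suitable local coordinate. Hence a nonzero invariant section has even order on both branches of a positive node, and odd order on both branches of a negative node. For anti-invariant sections the parities are reversed.

Near $L$, the cohomology of the line bundles in $P$ is computed by a square matrix $\Phi$ of size $h^0(L)$ that vanishes at $L$. We have
$$\det\Phi=(\text{unit})\cdot\xi^2.\tag{3}$$
The linear term of $\Phi$ is cup product. In a basis $\sigma_i$ of $H^0(L)=H^1(L)^*$, it is
$$\Phi_1(u)=\big(\langle u,\sigma_i\sigma_j\rangle\big),\qquad u\in H^1(\mathcal O_{\tilde C})^-.\tag{4}$$
Such a $u$ pairs to zero with invariant differentials. The pairing between $H^1(\mathcal O_{\tilde C})^-$ and $H^0(\omega_{\tilde C})^-$ is perfect.

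The following lemma is a case of Mumford's Pfaffian description of tangent cones.

**Lemma 3.1.** *If $(h^+,h^-)=(1,1)$, then $\Xi$ is smooth at $L$. If $(h^+,h^-)=(2,2)$ and $\operatorname{rk}\xi_2\le3$, then there are bases $s_1,s_2$ of $H^0(L)^+$ and $t_1,t_2$ of $H^0(L)^-$ with $s_2/s_1=t_2/t_1$.*

*Proof.* In both cases, (3) and (4) show that the term of degree $h^+$ in $\xi$ is a nonzero multiple of $\det(\langle u,s_it_j\rangle)$. In the first case this is a nonzero linear form.

In the second case it has rank four if the four differentials $s_it_j$ are independent. So they satisfy a linear relation. Since $\tilde C$ is integral, the relation is not a decomposable tensor. After a change of bases it reads $s_1t_2=s_2t_1$. ∎

### 3.2. The rank formula

We regard a nonconstant rational function $f$ on $C$ as a map from the normalization of $C$ to $\mathbb P^1$, and write $\deg f$ for its degree. We say that $f$ *separates* a node if it takes different values on the two branches. If $f$ is the ratio of two sections of $L$, then both sections vanish at every node that $f$ separates.

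**Proposition 3.2.** *Suppose $(h^+,h^-)=(2,0)$. Let $s,t$ be a basis of $H^0(L)$, and regard $f=t/s$ as a rational function on $C$. Then $\Xi$ is singular at $L$, and*
$$\operatorname{rk}\xi_2=\deg f+\#\{\text{negative nodes separated by }f\}.$$

Theorem C is the case in which $C$ is smooth and $L=\pi^*M$. That $L$ is a double point is known [CM]. We refine the method of lifting sections, used in [CMF] and [CM] to compute multiplicities, so as to obtain the quadratic form itself.

*Proof.* **Step 1: reduction to a lifting problem.** By (4), $\Phi_1=0$. So $\Xi$ is singular at $L$, and $\xi_2^2$ is a nonzero multiple of $\det\Phi_2$, where $\Phi_2$ is the quadratic term of $\Phi$. Consequently, $\xi_2(u)=0$ if and only if some nonzero section of $L$ extends to the family $L\otimes\exp(\lambda u)$ modulo $\lambda^3$.

**Step 2: cocycles.** The claimed formula does not depend on the basis, so choose $s$ general. Then $f$ has $\deg f$ simple poles on $C$, away from the nodes and from the images of the base points of $|L|$. The zero set $\Sigma\subset\tilde C$ of $s$ consists of the points over these poles, together with the base points.

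Let $U$ be an invariant union of small disjoint neighbourhoods of the points of $\Sigma$, and let $V=\tilde C\setminus\Sigma$. We compute cohomology with the Stein cover $\{U,V\}$. For a differential on $U\cap V$, let $\operatorname{Res}$ be the sum of its residues on all branches at all points of $\Sigma$. It vanishes on sections of $\omega_{\tilde C}$ over $U$, and also on sections over $V$. Serre duality between $H^1(L)$ and $H^0(L)$ is the $\iota$-invariant pairing $(c,\sigma)\mapsto\operatorname{Res}(c\sigma)$.

In particular, $H^0(L)^-=H^1(L)^-=0$. The equivariant exact sequence
$$0\to\mathcal O_{\tilde C}\xrightarrow{\ s\ }L\to L/s\mathcal O_{\tilde C}\to0$$
therefore gives an isomorphism
$$H^0(L/s\mathcal O_{\tilde C})^-\cong H^1(\mathcal O_{\tilde C})^-.\tag{5}$$
Thus every $u$ is represented by a cocycle $\varphi=\psi/s$, where $\psi$ is an anti-invariant section of $L$ over $U$. A section of $L\otimes\exp(\lambda u)$ is a pair of sections of $L$, say $\alpha$ on $V$ and $\beta$ on $U$, with $\beta=e^{\lambda\varphi}\alpha$.

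**Step 3: the obstruction.** To extend $\sigma\in H^0(L)$ modulo $\lambda^3$, we must solve
$$\beta_1-\alpha_1=\varphi\sigma,\qquad \beta_2-\alpha_2=\varphi\alpha_1+\tfrac12\varphi^2\sigma=\tfrac12\varphi(\alpha_1+\beta_1).$$
The first equation is solvable because $H^1(L)^-=0$. Let $\sigma'$ be another section, and write $\varphi\sigma'=\beta_1'-\alpha_1'$. The obstruction to solving the second equation, paired with $\sigma'$, is
$$b(\sigma,\sigma')=\tfrac12\operatorname{Res}\big((\alpha_1+\beta_1)(\beta_1'-\alpha_1')\big)=\tfrac12\operatorname{Res}(\alpha_1\beta_1'-\beta_1\alpha_1').$$
This is unchanged when a global section is added to both $\alpha_1$ and $\beta_1$. So $b$ is a well-defined alternating form on the two-dimensional space $H^0(L)$. Its kernel consists of the sections that extend.

For $\sigma=s$ we may take $(\alpha_1,\beta_1)=(0,\psi)$. This gives
$$2b(s,t)=\operatorname{Res}(f\psi^2)=:q(u).$$
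By Step 1, the quadratic forms $q$ and $\xi_2$ have the same zero set. They therefore agree up to a nonzero scalar.

**Step 4: the rank of $q$.** The left side of (5) is a direct sum over the points of $\pi(\Sigma)$, and the sum is orthogonal for $q$. There are three kinds of summand.

- *A pole of $f$.* The summand is one-dimensional. For a generator $\psi$, the residues of $f\psi^2$ at the two points over the pole are equal and nonzero. The contribution to the rank is $1$.
- *A smooth base point.* Here $f\psi^2$ is regular, so the contribution is $0$.
- *A node $n$ that is a base point*, with branches $x,y$. The function $f$ is finite on both branches. The residues of $\psi^2$ on the two branches are opposite, and they are fixed nonzero multiples of $\psi(n)^2$. So on this summand $q$ is a nonzero multiple of $(f(x)-f(y))\,\psi(n)^2$. At a positive node, $\psi(n)=0$. At a negative node, $\psi\mapsto\psi(n)$ is a nonzero linear form.

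Every negative node is a base point. Adding the contributions proves the formula. ∎

## 4. Proof of Theorem A

Let $\pi:\tilde C\to C$ be a Beauville cover with $C$ irreducible of arithmetic genus six. For a nonconstant rational function $f$ on $C$, put
$$d(f)=\deg f+\#\{\text{nodes separated by }f\}.$$
Call $C$ *special* if it is isomorphic to a plane quintic or has a function $f$ with $d(f)\le3$.

Let $\mathcal I\subset\mathcal A_5$ be the closure of the locus of intermediate Jacobians of smooth cubic threefolds. It has dimension $10$.

**Lemma 4.1.** *If $C$ is special, then $(P,\Xi)\in\mathcal J_5\cup\mathcal I$.*

*Proof.* For smooth $C$ this is classical. The Prym variety lies in $\mathcal J_5$ if $C$ is hyperelliptic [Mu] or trigonal [R]. It lies in $\mathcal J_5\cup\mathcal I$ if $C$ is a plane quintic [Mu, Ma, B2, DS].

We claim that every special curve is a limit in $\overline{\mathcal M}_6$ of smooth special curves. This is clear for plane quintics.

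Suppose $d(f)\le3$. At each node separated by $f$, insert a copy of $\mathbb P^1$, and map it isomorphically to $\mathbb P^1$ compatibly with the two values of $f$. This gives a finite map of degree $d(f)$ from a nodal curve whose stable model is $C$. Near each node the map has the form $x^a+y^b$ on $\{xy=0\}$. Replace it by the same function on $\{xy=\lambda\}$. For small $\lambda$, this does not change the unramified covering over a fixed small annulus around the image of the node. So these local deformations glue to the rest of the cover and smooth it. This proves the claim.

Every smoothing of $C$ lifts, after a base change, to a smoothing of the cover. Indeed, the map from deformations of $(\tilde C,\iota)$ to deformations of $C$ squares each node parameter and is the identity in the other parameters. Since the Prym map extends as a morphism across Beauville covers [B1, §6], the lemma follows. ∎

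The next lemma is a variant of a result in [CM, §1.2].

**Lemma 4.2.** *Suppose a line bundle of degree $10$ on $\tilde C$, with a lift of $\iota$, has three independent invariant sections. Then $C$ is special.*

*Proof.* The sections define a nondegenerate map $\phi$ from the normalization of $C$ to $\mathbb P^2$. Let $e=\deg\phi^*\mathcal O(1)$, and let $k$ be the number of nodes whose two branches have different images. All three sections vanish at those nodes, so $2e+2k\le10$. The map factors through the partial normalization of $C$ at those nodes, which has arithmetic genus $6-k\ge e+1$.

If $\phi$ is birational onto its image, then
$$e+1\le6-k\le\tfrac12(e-1)(e-2).$$
Since $2\le e\le5$, this forces $e=5$ and $k=0$. Then $C$ and its image have the same arithmetic genus, so $C$ is isomorphic to a plane quintic.

Otherwise $\phi$ is a double cover of a conic, so $e=4$ and $k\le1$. This gives a function with $d(f)=2+k\le3$. ∎

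**Proposition 4.3.** *If $(P,\Xi)\in\theta^3_{\rm null}$, then $C$ is special.*

*Proof.* Let $L$ be a singular point of $\Xi$ satisfying (2), with $\operatorname{rk}\xi_2\le3$. It has degree $10$. If $h^+\ge3$, Lemma 4.2 applies. The sum $h^++h^-$ is even and positive, and Lemma 3.1 excludes $(1,1)$. Two cases remain.

**Case $(h^+,h^-)=(2,0)$.** Let $f=t/s$ be as in Proposition 3.2. If $f$ separates no positive node, then $d(f)=\operatorname{rk}\xi_2\le3$ and we are done.

Otherwise all sections of $L$ vanish at some positive node $n$. We reverse the gluing at $n$, a standard device for theta characteristics on nodal curves (cf. [H]). Let $L_1$ be the pullback of $L$ to the partial normalization $\tilde C_1$ of $\tilde C$ at $n$, and let $x,y$ be the points over $n$. Then $L_1^2=\omega_{\tilde C_1}(x+y)$ and $\chi(L_1)=1$. By duality,
$$h^0(L_1)=1+h^0(L_1(-x-y))=3.$$

Choose an eigenvector $\sigma\in H^0(L_1)$ of $\iota$ that is not in $H^0(L)$. Identify the fibres at $x$ and $y$ with the fibre of $L$ at $n$. Then $\sigma(x)\ne\sigma(y)$. In particular one of these values is nonzero, so $\sigma$ is invariant because $n$ is positive.

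The residue theorem for $\sigma^2$ gives $\sigma(x)^2=\sigma(y)^2$, and hence $\sigma(x)=-\sigma(y)$. Therefore $s,t,\sigma$ all descend to the line bundle on $\tilde C$ obtained from $L$ by changing the sign of the gluing at $n$. The lift of $\iota$ also descends. By Lemma 4.2, $C$ is special.

**Case $(h^+,h^-)=(2,2)$.** By Lemma 3.1 we may write $f=s_2/s_1=t_2/t_1$. We may assume $d(f)\ge4$.

On the normalization of $\tilde C$, let $E_\pm$ be the base divisor of $H^0(L)^\pm$. Let $S$ be the sum of the points over the nodes separated by $f$. Then $D_\pm=E_\pm-S$ is effective, and
$$\deg D_\pm=10-2d(f)\le2.$$

The function $w=t_1/s_1$ is anti-invariant and nonzero, hence nonconstant. The two pencils have the same moving part, so
$$\operatorname{div}w=E_--E_+=D_--D_+.$$
Thus $w^2$ descends to a nonconstant function $f'$ on $C$ of degree at most $2$.

Let $n$ be any node, with branches $x,y$. By the parity rule of §3.1, one of $E_\pm$ has odd multiplicity at both $x$ and $y$, and the other has even multiplicity at both. The same then holds for $D_\pm$. So one of $D_\pm$ equals $x+y$.

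Consequently $C$ has at most two nodes. If it has at most one, then $d(f')\le3$. If it has two, then $D_+$ and $D_-$ are the two pairs of branches. In that case $f'$ separates neither node, and $d(f')\le2$. ∎

**Corollary 4.4.** *Every simple member of $\theta^3_{\rm null}\subset\mathcal A_5$ lies in $\mathcal T_5\cup\mathcal I$.*

*Proof.* If it is a Jacobian, it lies in $\mathcal T_5$. Suppose it is not.

Beauville proved that every indecomposable non-Jacobian ppav of dimension five is the Prym variety of a Beauville cover of a stable curve $C$ of genus six ([B1, Theorem 5.4 and §6]; see also [CM, §2.2]). This Prym variety is isogenous to the product of the Prym varieties of the induced covers of the normalized components of $C$ [B1, §3].

A component of geometric genus $g_j$ carrying $r_j$ branches of nodes contributes a factor of dimension $g_j-1+r_j/2$. This is positive by stability. Simplicity therefore forces $C$ to be irreducible. Now apply Proposition 4.3 and Lemma 4.1. ∎

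*Proof of Theorem A.* Let $W$ be an irreducible component of $Z_m\subset\mathbb H_5$. By (1), $\dim W\ge11$. By Corollary 4.4 and Baire's theorem, $W$ is contained in $p^{-1}(\mathcal T_5)$, in $p^{-1}(\mathcal I)$, or in some $Y_\Gamma$.

The second possibility is excluded because $\dim\mathcal I=10$. Consider the third. Since $\dim(\mathbb H_2\times\mathbb H_3)=9$ and $\dim(\mathbb H_1\times\mathbb H_4)=11$, we must have $W=Y_\Gamma$, and we may take $\Gamma$ of rank $8$.

Fix $\tau\in W$. Let $B\subset A_\tau$ be the abelian fourfold defined by $\Gamma$, and let $w\in T_0B\subset\mathbb C^5$. For $(a,b)\in\Gamma$ we have
$$a+(\tau+\lambda ww^T)b=(a+\tau b)+\lambda(w^Tb)\,w\in T_0B.$$
Hence $\tau+\lambda ww^T\in Y_\Gamma=W$ for all small $\lambda$. The heat equation now gives, for every $j\ge0$,
$$\partial_w^{2j}\theta[m](\tau,0)=(4\pi i)^j\,\frac{d^j}{d\lambda^j}\Big|_{\lambda=0}\theta[m](\tau+\lambda ww^T,0)=0.$$
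The derivatives of odd order vanish by parity. So $\theta[m](\tau,\cdot)$ vanishes on $T_0B$, and the theta divisor contains the non-ample divisor $B$. The theta divisor is therefore reducible, and $A_\tau$ is decomposable. Since $\dim W=11$, it follows that $p(W)\subset\mathcal A_1\times\mathcal A_4$.

This proves $\theta^3_{\rm null}\subset\mathcal T_5\cup(\mathcal A_1\times\mathcal A_4)$, and the reverse inclusion is classical. The two loci are distinct, and both are irreducible of dimension $11$.

Finally, an indecomposable member of $\theta^2_{\rm null}$ would be the Jacobian of a smooth curve of genus five. By Clifford's theorem, an effective even theta characteristic on such a curve has $h^0=2$. Its rank is then three by (F1), a contradiction. Hence $\theta^2_{\rm null}=\mathcal A_5^{\rm dec}$. ∎

## 5. Proof of Theorem B

### 5.1. A gluing construction

We use ppavs that have complementary subvarieties of type $(1,\dots,1,2)$. Such ppavs were studied by Debarre [D].

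Let $m=[\varepsilon,\delta]$ and $\hat m=[\varepsilon,\delta+v]$ both be even, where $v\in\mathbb Z^g$. Then $\varepsilon^Tv$ is even, so $N=n^Tv$ is an integer for all $n\in\mathbb Z^g+\varepsilon/2$. For every integer $N$,
$$e^{\pi iN^2/2}=\tfrac{1+i}{2}\big(1-i(-1)^N\big).$$
Substituting this in the theta series gives
$$\theta[m]\big(\tau+\tfrac12vv^T,z\big)=\tfrac{1+i}{2}\Big(\theta[m](\tau,z)-i\,\theta[\hat m](\tau,z)\Big).\tag{6}$$

Let $B_j=A_{\tau_j}$, for $1\le j\le k$, be simple and pairwise non-isogenous, of dimensions $g_j$ with sum $g$. Let $v=(v_1,\dots,v_k)$, where each $v_j\in\mathbb Z^{g_j}$ is nonzero modulo $2$. Put
$$\tau^*=\operatorname{diag}(\tau_1,\dots,\tau_k)+\tfrac12vv^T.$$
The lattices of $A_{\tau^*}$ and $\prod B_j$ have the same rational span. Hence the abelian subvarieties of $A_{\tau^*}$ are exactly the images $A_I$ of the spaces $\bigoplus_{j\in I}\mathbb C^{g_j}$, for $I\subset\{1,\dots,k\}$.

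**Lemma 5.1.** *The ppav $A_{\tau^*}$ is indecomposable. If some $A_I$ has both dimension and codimension at least two, then $A_{\tau^*}\notin\mathcal J_g$.*

*Proof.* Let $I$ be nonempty and proper. Use one prime for the components in $I$ and two primes for the others. A lattice vector $a+\tau^*b$ lies in $T_0A_I$ if and only if
$$b''=0\quad\text{and}\quad a''=-\tfrac12(v'^Tb')\,v''.$$
The first condition comes from taking imaginary parts. So the lattice of $A_I$ is $\{(a',b'): v'^Tb'\text{ even}\}$, with the standard symplectic form. It has index two in a unimodular lattice. The induced polarization on $A_I$ thus has Euler characteristic $2$ and is not principal. Hence $A_{\tau^*}$ is indecomposable (compare [AuC, Lemma 2.1]).

Now let $A_I$ have dimension and codimension at least two. Let $\sigma(z',z'')=(z',-z'')$. The matrix $\sigma\tau^*\sigma-\tau^*$ is integral, so $\sigma$ is an automorphism of the ppav $A_{\tau^*}$.

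Suppose $A_{\tau^*}=JX$ for a smooth curve $X$. By Torelli's theorem, $\sigma$ or $-\sigma$ comes from an involution of $X$. Let $\gamma:X\to X_0$ be the quotient, and let $h$ be the genus of $X_0$. Then $\gamma^*JX_0$ is $A_I$ or its complement, so $h\ge2$.

The pullback of the polarization to $JX_0$ is twice the principal one. Comparing Euler characteristics gives $2^h=2\,|\ker\gamma^*|$. The kernel is trivial if $\gamma$ is ramified, and has order two if $\gamma$ is étale. So $\gamma$ is étale and $h=2$. This gives $g=3$, whereas $g\ge4$. ∎

### 5.2. The examples

On each $B_j$ choose two distinct characteristics $m_j,\hat m_j$, with theta functions $F_j,G_j$. The symplectic group acts transitively on nonzero two-torsion points. After changing the symplectic basis of $B_j$, we may therefore assume $\hat m_j-m_j=[0,v_j]$ with $v_j$ nonzero modulo $2$. If $m=\bigoplus m_j$ and $\hat m=\bigoplus\hat m_j$ are even, then (6) becomes
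$$\theta[m](\tau^*,z)=\tfrac{1+i}{2}\Big(\prod_jF_j(z_j)-i\prod_jG_j(z_j)\Big).\tag{7}$$

We make the following choices. Every factor is a very general hyperelliptic Jacobian, except that in (IV) the factor $B_1$ is a very general member of $\mathcal T_{g-5}$.

| Example | Range | Dimensions $g_j$ | Orders of $F_j$ at $0$ | Orders of $G_j$ at $0$ |
|---|---|---|---|---|
| (I) | $g\ge6$ | $g-4,\ 2,\ 1,\ 1$ | $1,1,0,0$ | $1,1,1,1$ |
| (II) | $g=6$ | $3,\ 1,\ 1,\ 1$ | $2,0,0,0$ | $1,1,1,1$ |
| (III) | $g\ge7$ | $4,\ g-4$ | $2,0$ | $2,2$ |
| (IV) | $g\ge8$ | $g-5,\ 5$ | $2,0$ | $1,3$ |

By (F1)–(F3), these characteristics exist and the factors are simple. They can be chosen pairwise non-isogenous because isogeny classes are countable.

In every row, both $m$ and $\hat m$ are even, and $\prod G_j$ vanishes to order four. So the quadratic term of (7) is a nonzero multiple of that of $\prod F_j$. It has rank exactly two in (I). By (F1), it has rank exactly three in (II), (III) and (IV). Lemma 5.1 shows that in every row
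$$A_{\tau^*}\notin\mathcal J_g\cup\mathcal A_g^{\rm dec}.\tag{8}$$
This union is closed, so (8) also holds for all period matrices near $\tau^*$.

Example (I) proves part 1 of Theorem B.

In (III), move $\tau_1$ in the $7$-dimensional hyperelliptic locus, and move $\tau_2$ in the divisor $\{G_2(0)=0\}\subset\mathbb H_{g-4}$. By (7), the resulting period matrices stay in $Z_m$. They form a family of dimension
$$7+\binom{g-3}{2}-1.$$
Since $p$ has discrete fibres, this proves part 3.

### 5.3. Deforming to simple abelian varieties

Use (II) for $g=6$, (III) for $g=7$, and (IV) for $g\ge8$. Let $W$ be a small irreducible representative of a local component of $Z_m$ at $\tau^*$. We may assume that the rank is exactly three and that (8) holds throughout $W$. By (1), $\dim W\ge3g-4$.

We claim that $W$ contains the period matrix of a simple abelian variety. Suppose not. By Baire's theorem, $W\subset Y_\Gamma$ for some $\Gamma$. Since $\tau^*\in Y_\Gamma$, the lattice $\Gamma$ belongs to some $A_I$, and we may assume $1\in I$.

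Translation by the rational matrix $\frac12vv^T$ does not change the rational span of a period lattice. After reordering the factors, we therefore have
$$Y_\Gamma=\big\{\operatorname{diag}(\tau',\tau'')+\tfrac12vv^T:\ \tau'\in\mathbb H_{g'},\ \tau''\in\mathbb H_{g''}\big\},$$
where $g'=\dim A_I$ and $g''=g-g'$.

For $(g',g'')=(3,3)$, $(4,2)$ and $(4,3)$, this set has dimension $12$, $13$ and $16$ respectively. Each is less than $3g-4$, so these cases are impossible. Two cases remain: $(5,1)$ in (II), and $(g-5,5)$ in (IV).

In both cases, formula (6) shows that on $Y_\Gamma$ the function $\theta[m]$ is a constant multiple of
$$F'(z')F''(z'')-i\,G'(z')G''(z'').$$
Here $F'=\theta[m'](\tau',\cdot)$ and $F''$ are even theta functions, $G'$ and $G''$ are odd theta functions, and $F''(0)\ne0$ near $\tau^*$. On $W$ we therefore have $F'(0)=0$, and the quadratic term is
$$F''(0)\,q'(z')-i\,\ell'(z')\,\ell''(z''),\tag{9}$$
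where $q'$ is the quadratic term of $F'$, and $\ell',\ell''$ are the linear terms of $G',G''$. Setting $z''=0$ shows that $\operatorname{rk}q'\le3$. Thus, in the coordinates $(\tau',\tau'')$,
$$W\subset Z_{m'}\times\mathbb H_{g''}.$$

**The case $(5,1)$.** Theorem A gives $\dim W\le11+1<14$, a contradiction.

**The case $(g-5,5)$.** By [GS2], $\mathcal T_{g-5}$ is an irreducible component of $\theta^3_{\rm null}\subset\mathcal A_{g-5}$. Since $B_1$ is very general in it, $Z_{m'}$ has dimension at most $3(g-5)-4$ at $\tau_1$. The fibre of $W$ over $\tau_1$ therefore has dimension at least
$$(3g-4)-(3g-19)=15=\dim\mathbb H_5.$$
So $W$ contains $(\tau_1,\tau'')$ for all $\tau''$ near $\tau_2$.

The gradient at $0$ of an odd theta function does not vanish identically on Siegel space. We may thus choose $\tau''$ with $\ell''\ne0$. Also $\ell'\ne0$, because $G_1$ has order one. The rank of (9) is then
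$$2+\operatorname{rk}\big(q'|_{\ell'=0}\big),$$
so $q'|_{\ell'=0}$ has rank at most one.

Let $\kappa$ and $\hat\kappa$ be the theta characteristics corresponding to $F_1$ and $G_1$. Write $H^0(\kappa)=\langle s,t\rangle$ and $H^0(\hat\kappa)=\langle\rho\rangle$. By (F1), up to scalars, $q'=X_0X_2-X_1^2$ and $\ell'=\rho^2$. The rank condition says that $\ell'$ lies in the span of $X_0,X_1,X_2$ and defines a tangent line to the conic $q'=0$. Hence, for some $a,b\in\mathbb C$,
$$\rho^2=a^2X_0+2abX_1+b^2X_2=(as+bt)^2$$
as holomorphic differentials. Then $\rho$ and $as+bt$ have the same divisor, so $\hat\kappa\cong\kappa$. This is impossible, since $h^0(\hat\kappa)=1$ and $h^0(\kappa)=2$.

This proves the claim. Take an irreducible component of $Z_m$ containing $W$. Its image in $\mathcal A_g$ is an irreducible subvariety of dimension at least $3g-4$. It contains a simple non-Jacobian at which $m$ has rank exactly three, so its very general member has the same properties. This proves part 2 and completes the proof of Theorem B. ∎

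## References

[AC] D. Agostini, L. Chua, *On the Schottky problem for genus-five Jacobians with a vanishing theta-null*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 22 (2021), 333–350.

[ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.

[AuC] R. Auffarth, G. Codogni, *Theta divisors whose Gauss map has a fiber of positive dimension*, arXiv:1912.10518.

[B1] A. Beauville, *Prym varieties and the Schottky problem*, Invent. Math. 41 (1977), 149–196.

[B2] A. Beauville, *Variétés de Prym et jacobiennes intermédiaires*, Ann. Sci. École Norm. Sup. (4) 10 (1977), 309–391.

[BL] C. Birkenhake, H. Lange, *Complex Abelian Varieties*, 2nd ed., Springer, 2004.

[CM] S. Casalaina-Martin, *Cubic threefolds and abelian varieties of dimension five. II*, arXiv:math/0605666.

[CMF] S. Casalaina-Martin, R. Friedman, *Cubic threefolds and abelian varieties of dimension five*, J. Algebraic Geom. 14 (2005), 295–326.

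[D] O. Debarre, *Sur les variétés abéliennes dont le diviseur thêta est singulier en codimension 3*, Duke Math. J. 57 (1988), 221–273.

[DS] R. Donagi, R. Smith, *The structure of the Prym map*, Acta Math. 146 (1981), 25–102.

[FGSV] G. Farkas, S. Grushevsky, R. Salvati Manni, A. Verra, *Singularities of theta divisors and the geometry of $\mathcal A_5$*, arXiv:1112.6285.

[GS1] S. Grushevsky, R. Salvati Manni, *Jacobians with a vanishing theta-null in genus 4*, arXiv:math/0605160.

[GS2] S. Grushevsky, R. Salvati Manni, *Moduli of abelian varieties near the locus of products of elliptic curves*, arXiv:2307.05238.

[H] J. Harris, *Theta-characteristics on algebraic curves*, Trans. Amer. Math. Soc. 271 (1982), 611–638.

[Ma] L. Masiewicki, *Universal properties of Prym varieties with an application to algebraic curves of genus five*, Trans. Amer. Math. Soc. 222 (1976), 221–240.

[Mu] D. Mumford, *Prym varieties I*, in Contributions to Analysis, Academic Press, 1974, 325–350.

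[R] S. Recillas, *Jacobians of curves with $g^1_4$'s are the Prym's of trigonal curves*, Bol. Soc. Mat. Mexicana 19 (1974), 9–13.

[SV] R. Smith, R. Varley, *Deformations of isolated even double points of corank one*, Proc. Amer. Math. Soc. 140 (2012).

[T] M. Teixidor i Bigas, *Half-canonical series on algebraic curves*, Trans. Amer. Math. Soc. 302 (1987), 99–115; *The divisor of curves with a vanishing theta-null*, Compositio Math. 66 (1988), 15–22.

[Z] Yu. Zarhin, *Hyperelliptic Jacobians without complex multiplication*, Math. Res. Lett. 7 (2000), 123–132.
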